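\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Loc}{\mathbf{Loc}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Hm}{\operatorname{H}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\oL}{\otimes^{\mathrm{L}}}
\newtheorem{Thm}{Theorem}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
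\numberwithin{equation}{subsection}

\title{A topological formula for higher localization\\ and higher branching laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a connected reductive spherical subgroup of a complex reductive group $G$. We determine the derived localization of $\g$-modules to $H\backslash G$. At each character of the invariant differential operators, it is an integral transform of the Beilinson--Bernstein localization with an explicit kernel. The kernel extends a local system from the open $H$-orbit in the flag variety, by $!$ in some directions and by $*$ in others, according to a chamber of a central hyperplane arrangement. This gives a topological formula for the relative Lie algebra homologies of every Harish-Chandra module, in every degree and at every infinitesimal character. The proof extends Kostant's cyclicity theorem from symmetric pairs to all reductive spherical pairs.
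\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Backgrounds}
Let $G$ be a connected complex reductive group, $H$ a connected reductive spherical subgroup, and $X=H\backslash G$. W.-W.~Li \cite{Li} studied the derived localization
\[ \Loc_X(V)=D_X\oL_{U(\g)}V .\]
Let $K\subset G$ be reductive and spherical, and let $V$ be a Harish-Chandra $(\g,K)$-module. Li proved that $\Loc_X(V)$ is regular holonomic. He also showed that its fiber at the base point computes
\[ \Hm_n(\h,K^H;V)\simeq\Ext^n_{\h,K^H}(V,\C)^* \]
for every reductive subgroup $K^H\subset K\cap H$. These spaces are the Archimedean counterparts of Prasad's higher branching laws \cite{Pr}. They are finite-dimensional \cite{Li,Ki}.

The complex $\Loc_X(V)$ itself was not determined, and Li points to this as the obstacle to further applications. On the flag variety, by contrast, irreducible Harish-Chandra modules correspond to intersection complexes of $K$-orbits. We shall express $\Loc_X(V)$ and all the higher multiplicities in terms of those sheaves.

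\subsection{The kernel of higher localization}
Choose a Borel subgroup $B=TN$ with $HB$ open in $G$. Let $P=LU\supset B$ be the stabilizer of $HB$ under right translations, and put $\varrho=\rho-\rho_L$. Let $\Lambda$ be the lattice of characters $\mu$ of $B$ for which $f^\mu(hb)=\mu(b)$ defines a function on $HB$. Let $\Lambda^+$ consist of those $\mu$ for which $f^\mu$ is regular on $G$. Put
\[ \fa^*=\Lambda\otimes\C,\qquad r=\dim\fa^*,\qquad S=\C[\fa^*], \]
and write $z$ for the variable in $\fa^*$. By Knop's theorem, $\cZ=D_X^G$ is isomorphic to $S^W$, where $W$ is the little Weyl group. It is the endomorphism algebra of
\[ \cQ=U(\g)/U(\g)\h . \]

Consider two kinds of hyperplanes in $\Lambda\otimes\mathbb{R}$: those defined by the roots of $G$ outside $L$, and the $W$-translates of those spanned by the facets of $\Lambda^+$. A \emph{chamber} is a connected component of their complement. For $\mathrm{GL}_n\subset\mathrm{GL}_{n+1}\times\mathrm{GL}_n$, the chambers are the interlacing patterns of two infinitesimal characters.

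Fix $\lambda\in\fa^*$, a chamber $\cC$ whose closure contains $\operatorname{Re}\lambda$, and $\mu\in\Lambda\cap\cC$. Let $R$ be a finite-dimensional quotient ring of $S$ supported at $\lambda$; the basic case is $R=\C$. On $HB/N$ we have the flat connection $\mathcal N_R=\mathscr O\otimes R\cdot f^{z-\varrho}$. Consider the maps
\[ HB/N\xrightarrow{\ \iota\ }G/N\times\mathbb{G}_m\xrightarrow{\ j\ }G/N\times\mathbb{A}^1\xrightarrow{\ p\ }G/N, \]
where $\iota$ is the graph of $f^\mu$, and define
\[ \cJ_R=p_+\,j_!\,\iota_+\,\mathcal N_R . \]
Thus $\mathcal N_R$ is extended by $!$ where $f^\mu$ tends to $0$, and by $*$ where $f^\mu$ tends to $\infty$. In what follows, a subscript $\xi\in\ft^*$ denotes a generalized weight space for right differentiation on $G/N$.

\begin{Thm}\label{thm1}
The complex $\cJ_R$ is a single regular holonomic $H$-equivariant module, and
\[ \RG(G/N,\cJ_R)_{\lambda-\varrho}\simeq\cQ\otimes_{\cZ}R \]
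as $\g$-modules over $R$.
\end{Thm}

For a $\g$-module $V$, the algebra $\operatorname{Sym}(\ft)$ acts on $\mathscr D_{G/N}\oL_{U(\g)}V$ by right multiplication on the first factor. Let $\cM_\lambda(V)$ be the localization of this complex at the weight $-\lambda-\varrho$. If $V$ has regular infinitesimal character, $\cM_\lambda(V)$ is either zero or the derived Beilinson--Bernstein localization at the $\rho$-shifted parameter $\rho_L-\lambda$.

Let $\mathcal K_R$ be the module on $X\times G/N$ obtained from $\cJ_R$ through $(Hx,yN)\mapsto HxyN$. Let $\ell$ be the number of positive roots of $L$.

\begin{Thm}\label{thm2}
For every $\g$-module $V$,
\[ \Loc_X(V)\oL_{\cZ}R\simeq\mathrm{pr}_{X,+}\bigl(\mathcal K_R\oL_{\mathscr O}\cM_\lambda(V)\bigr)[\ell]. \]
\end{Thm}

\subsection{Higher branching}
Let $V$ be a Harish-Chandra $(\g,K)$-module. The algebra $\cZ$ acts on $\Hm_n(\h,K^H;V)$, which is the sum of its generalized eigenspaces $\Hm_n(\h,K^H;V)_\lambda$ over $\lambda\in\fa^*/W$.

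Pull $\cM_\lambda(V)$ and $\cJ_R$ back to $G$ and descend them to the smooth affine variety $K^H\backslash G$. There we have two constructible complexes,
\[ \mathcal F=\mathrm{DR}(\cM_\lambda(V)),\qquad\mathcal S=\mathrm{Sol}(\cJ_R)\otimes\varepsilon . \]
Here $\varepsilon$ is the local system of order at most two given by the character $\det(\g/\mathfrak k^H)$ of $K^H$.

\begin{Thm}\label{thm3}
Take $R=S/(x_1^m,\dots,x_r^m)$, where the $x_i$ are affine coordinates vanishing at $\lambda$ and $m\gg0$. Put $a=\dim H/K^H+r$. Then
\[ |W_\lambda|\,(1+q)^r\sum_n\dim\Hm_n(\h,K^H;V)_\lambda\;q^n=\sum_n\dim\Ext^{a-n}_{K^H\backslash G}(\mathcal S,\mathcal F)\;q^n , \]
where $W_\lambda$ is the stabilizer of $\lambda$. If $V$ has regular infinitesimal character, one may take $m=1$.
\end{Thm}

In one chamber, the right-hand side for irreducible $V$ is ordinary intersection cohomology (Corollary \ref{cor:IH}). Another consequence is that all higher multiplicities are constant under translation within a chamber (Corollary \ref{cor:chamber}). Twists by characters of $\h$ are covered by replacing $G$ with $G\times H/[H,H]$.

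We do not evaluate the topological side in closed form for a general irreducible module. We also do not discuss Schwartz homologies.

\subsection{Earlier work}
For symmetric $H$ there is only one chamber up to $W$, and no mixing of $!$ and $*$ is needed. In that case Theorem \ref{thm1} is a form of Kostant's theorem on spherical principal series \cite{Kos}; see \cite{Bi} for the $D$-module approach. In the group case, Ben-Zvi and Ganev \cite{BZG} relate localization to the Beilinson--Bernstein functor by specializing at infinity. Kobayashi \cite{Kob} proves the stability of $\operatorname{Hom}$ multiplicities in regions of parameters for orthogonal Gelfand pairs. Similar chambers occur for torus actions in \cite{MV}.

The main difficulty is to show that the chambers are bounded by hyperplanes through the origin. This amounts to locating the roots of certain $b$-functions. Our argument is modeled on Knop's difference operators for multiplicity-free spaces \cite{Kn00}. The resulting product formula is an analogue of Sakellaridis' $p$-adic formula \cite{Sa}.

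We also borrow three tools. The Casimir estimate in \S\ref{sec:translation} is Vogan's \cite{Vo}. The description of extensions by lattices comes from \cite{BB93,Gi}. The functor $p_+j_!$ is a relative version of Deligne's fiber functor \cite{Ka}.

\subsection{Structure of this article}
In \S\ref{sec:walls} we compute the $b$-functions. In \S\ref{sec:Q} we deduce a cyclicity theorem and a translation theorem for $\cQ$. Theorem \ref{thm1} is proved in \S\ref{sec:kernel}. Theorems \ref{thm2} and \ref{thm3} and their consequences are in \S\ref{sec:app}.

\subsection{Conventions}
The Lie algebra $\g$ acts on functions on $G/N$ by left differentiation, and $G$ acts on $\mathscr O(X)$ by right translation. The functors $\mathrm{DR}$ and $\mathrm{Sol}$ send $\mathscr O$ to the constant sheaf in degree zero. The symbol $\doteq$ means equality up to a nonzero constant. We write $S_Y$ and $S_\lambda$ for the local rings of $S$ at an irreducible hypersurface $Y$ and at a point $\lambda$.

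\section{Invariant differential operators}\label{sec:walls}
\subsection{Review of spherical varieties}
The following facts are standard; see \cite{Kn90,Kn94,Ti}, and \cite{Br} for the last assertion of (S2).
\begin{itemize}
\item[(S1)] The roots of $L$ are those orthogonal to $\Lambda$, and each $f^\mu$ is a $P$-eigenfunction. The open orbit $O=HP/P$ is affine, of the form $H/L_0$ with $L_0$ reductive. We have $\dim X=\dim U+r$.
\item[(S2)] We have $\mathscr O(X)=\bigoplus_{\eta\in\Lambda^+}F_\eta$, where $F_\eta$ is irreducible with highest weight vector $f^\eta$. The monoid $\Lambda^+$ generates $\Lambda$. It is defined by the conditions $\operatorname{ord}_Df^\mu\ge0$, where $D$ runs over the components of $G\smallsetminus HB$. Moreover $2\varrho\in\Lambda$, and $f^{2\varrho}$ vanishes along every $D$.
\item[(S3)] The group $W$ is a subgroup of the Weyl group $W_G$. It fixes $\rho_L$, preserves $\Lambda$, and acts faithfully on $\fa^*$ as a reflection group. The isomorphism $\cZ\simeq S^W$ is given by $pf^\eta=p(\eta+\varrho)f^\eta$, and it identifies order with degree.
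\item[(S4)] For an irreducible $H$-module $E$, the $\cZ$-module $\operatorname{Hom}_H(E,\cQ)$ is free of rank $\dim E^{L_0}$. Indeed $\C[\h^\perp]$ is free over its invariants, and the generic fiber of $\h^\perp\to\h^\perp/\!/H$ is $H/L_0$.
\end{itemize}
By a \emph{facet} we mean a primitive integral form $\omega$ on $\Lambda$ that spans an extremal ray of the cone dual to $\Lambda^+$. By (S2), $\omega(\varrho)>0$, and $\omega$ takes the value $1$ on $\Lambda^+$.

Fix a $W_G$-invariant inner product for which the short roots of each simple factor have length $1$. Extend it bilinearly and write $|\xi|^2=(\xi,\xi)$. Let $\Omega$ be the Casimir element, normalized to act by $|\xi+\rho|^2$ in highest weight $\xi$.

Write each reflection in $W$ as $s_\gamma z=z-\gamma^\vee(z)\gamma$, with $\gamma$ primitive in the intersection of $\Lambda$ and the root lattice of $G$. Then $\gamma^\vee$ is integral on $\Lambda$. Its kernel is fixed by an element of $W_G\smallsetminus W_L$, so it is defined by a root of $G$. Hence $\gamma^\vee$ has constant sign on $\Lambda^+$. We write $\gamma>0$ if this sign is nonnegative.

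Choose a maximal compact subgroup $G_c$ containing one of $H$, and take $T$ to be the complexification of $G_c\cap B$. Let $X_c$ be the $G_c$-orbit of the base point, with its probability measure. It gives $\mathscr O(X)$ an inner product and a conjugation. We have $\overline{F_\eta}=F_{\eta^*}$, where $*$ is the duality involution, and $\varrho^*=\varrho$.

\begin{lemma}
There is $w_0\in W$ with $z^*=-w_0z$ for all $z\in\fa^*$.
\end{lemma}
\begin{proof}
Transposition for the pairing $\int_{X_c}\phi\psi$ is an automorphism of $\cZ$ with $p^t(\varrho+\eta^*)=p(\varrho+\eta)$. It multiplies principal symbols of order $k$ by $(-1)^k$. Comparing leading terms gives $p(-z^*)=p(z)$ for all $p\in S^W$.
\end{proof}

\subsection{Pieri coefficients}
Let $\mu\in\Lambda^+$, and let $\Pi_\mu$ be the set of weights of $F_\mu$ that lie in $\Lambda$. For an orthonormal basis $(e_i)$ of $F_\mu$, define
\[ \mathcal L_\mu:\cZ\to\cZ,\qquad\mathcal L_\mu(p)=(\dim F_\mu)^{-1}\sum_i\bar e_i\circ p\circ e_i . \]
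Let $m_\nu:F_\mu\otimes F_\eta\to F_{\eta+\nu}$ be multiplication followed by projection, with $m_\nu=0$ if $\eta+\nu\notin\Lambda^+$. For $z=\varrho+\eta$, taking the trace on $F_\eta$ gives
\begin{equation}\label{eq:pieri}
\mathcal L_\mu(p)(z)=\sum_{\nu\in\Pi_\mu}c_{\mu,\nu}(z)\,p(z+\nu),\qquad c_{\mu,\nu}(z)=\frac{\|m_\nu\|^2_{\mathrm{HS}}}{\dim F_\mu\dim F_\eta}.
\end{equation}
These coefficients are nonnegative and have sum $1$.

Extend $\mathcal L_\mu$ linearly over $S$ to elements $q=q(z;\cdot)$ of $S\otimes\cZ$. For generic $z$ the points $z+\nu$ are pairwise non-conjugate under $W$. So we can choose $q$ vanishing at all but one of them. It follows that the $c_{\mu,\nu}$ are given by rational functions at generic $\eta$, and that \eqref{eq:pieri} determines these functions uniquely. By uniqueness, $c_{\mu,w\nu}(wz)=c_{\mu,\nu}(z)$ for $w\in W$.

Put $b_\mu=c_{\mu,\mu}$ and $n(\eta)=\dim F_\eta\cdot\|f^\eta\|^2$. Evaluating $m_\mu$ on $f^\mu\otimes f^\eta$ gives
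\begin{equation}\label{eq:b}
b_\mu(\varrho+\eta)=\frac{n(\eta+\mu)}{n(\eta)\,n(\mu)}.
\end{equation}
The rational function takes this value at every $\eta\in\Lambda^+$, because $|\varrho+\eta+\mu|>|\varrho+\eta+\nu|$ for $\nu\ne\mu$ in $\Pi_\mu$. Let $d(z)$ be Weyl's polynomial, so that $d(\varrho+\eta)=\dim F_\eta$. We have
\begin{equation}\label{eq:sym}
b_{\mu^*}(z^*)=b_\mu(z),\quad c_{\mu^*,-\mu}(z)=b_\mu(-z),\quad d(z)b_\mu(z)=d(z+\mu)b_\mu(-z-\mu).
\end{equation}
The first identity comes from conjugation. The second follows from it, since $-\mu=w_0\mu^*$. The third follows from the second, since multiplication by $\bar e_i$ is adjoint to multiplication by $e_i$.

Define
\[ \Delta_\mu(z)=\prod_{\gamma>0}\prod_{j=0}^{\gamma^\vee(\mu)-1}(\gamma^\vee(z)+j),\qquad\tilde b_\mu=\Delta_\mu b_\mu . \]

\begin{lemma}\label{lem:sep}
For every irreducible hypersurface $Y$ there is $q\in S_Y\otimes\cZ$ with
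\[ q(z;z+\mu)=\Delta_\mu(z),\qquad q(z;z+\nu)=0\quad(\nu\in\Pi_\mu,\ \nu\neq\mu). \]
Consequently $\tilde b_\mu$ is a polynomial.
\end{lemma}
\begin{proof}
Given $\nu\neq\mu$, there is $p_\nu\in\cZ$ such that $p_\nu(z+\mu)-p_\nu(z+\nu)$ is a unit in $S_Y$, unless $w(z+\mu)=z+\nu$ on $Y$ for some $w\in W$. In the latter case $w$ is a reflection $s_\gamma$ with $\gamma>0$, and
\[ \nu=\mu-j\gamma,\qquad Y=\{\gamma^\vee(z+\mu)=j\} \]
for an integer $j$. Since $|\nu|\le|\mu|$, we have $1\le j\le\gamma^\vee(\mu)$. So $\Delta_\mu$ vanishes on $Y$. This case occurs for at most one $\nu$, and then $p_\nu=|\cdot|^2$ gives a difference with a simple zero along $Y$. A suitable multiple of $\prod_\nu(p_\nu-p_\nu(z+\nu))$ is the required $q$. Finally, $\tilde b_\mu=\mathcal L_\mu(q)\in S_Y$ for every $Y$.
\end{proof}

Applying the lemma to $-Y$ and changing the signs of both variables, we obtain $q^-\in S_Y\otimes\cZ$ with
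\begin{equation}\label{eq:qminus}
q^-(z;z-\mu)=\Delta_\mu(-z),\qquad q^-(z;z+\nu)=0\quad(\nu\in\Pi_{\mu^*},\ \nu\ne-\mu).
\end{equation}

\subsection{Location of the roots}
\begin{theorem}\label{thm:walls}
Every $W$-translate of a facet has constant sign on $\Lambda^+$. Let $\Theta$ be the set of these translates, with signs chosen to make them nonnegative. There are polynomials $\beta_\omega$ of degree one or two, whose roots are real and negative, such that
\begin{equation}\label{eq:product}
\tilde b_\mu(z)\doteq\prod_{\omega\in\Theta}\ \prod_{j=0}^{\omega(\mu)-1}\beta_\omega(\omega(z)+j)\qquad(\mu\in\Lambda^+).
\end{equation}
\end{theorem}

We prove this after two lemmas. Until then, $\Theta$ denotes the set given by the first of them, which is a form of Sato's theorem on $b$-functions \cite{SSM}.

\begin{lemma}\label{lem:cocycle}
Formula \eqref{eq:product} holds for some finite set $\Theta$ of primitive forms that are nonnegative on $\Lambda^+$, and some rational functions $\beta_\omega$ of degrees $m_\omega>0$. Moreover
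\begin{equation}\label{eq:balance}
\sum_{\omega\in\Theta}m_\omega\,\omega=\sum_{\gamma>0}\gamma^\vee .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:b}, $\tilde b_{\mu+\mu'}(z)\doteq\tilde b_\mu(z+\mu')\tilde b_{\mu'}(z)$. Fix an irreducible hypersurface $Y$, with stabilizer $\Lambda_Y$ in $\Lambda$. The part of the divisor of $\tilde b_\mu$ on the translates of $Y$ is an element $A_\mu\in\Z[\Lambda/\Lambda_Y]$ with nonnegative coefficients, and
\[ (1-[\mu'])A_\mu=(1-[\mu])A_{\mu'} . \]
Suppose $\Lambda/(\Lambda_Y+\Z\mu)$ is infinite. Choose $\mu'$ of infinite order in this quotient. The identity shows that $A_\mu$ has image zero in its group ring, so $A_\mu=0$.

Thus only hyperplanes $\{\omega=\text{const}\}$ with $\omega$ primitive integral can occur. For these, $\Z[\Lambda/\Lambda_Y]=\Z[x^{\pm1}]$. Since $\omega(\Lambda^+)$ generates $\Z$, the identity gives $(1-x)A_\mu=(1-x^{\omega(\mu)})A$ with $A$ independent of $\mu$. This is \eqref{eq:product}. The degree of $\tilde b_\mu$ in the direction $\omega$ is $m_\omega\omega(\mu)\ge0$. We discard $\omega$ if $m_\omega=0$, and otherwise choose its sign so that $m_\omega>0$.

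Finally, $b_\mu(\varrho+j\mu)\le1$ for $j\ge0$. By \eqref{eq:b} and H\"older's inequality,
\[ \prod_{j=0}^{k-1}b_\mu(\varrho+j\mu)=n(k\mu)\,n(\mu)^{-k}\ge(\dim F_\mu)^{-k}. \]
So $b_\mu(\varrho+j\mu)$ has degree zero in $j$, which gives \eqref{eq:balance}.
\end{proof}

For a rational function $g$ and a primitive form $\omega$, let $[g]_\omega$ be the product of the irreducible factors of $g$ that depend only on $t=\omega(z)$. Suppose $\omega\ge0$ on $\Lambda^+$. Put $\beta_\omega=1$ if $\omega\notin\Theta$. Then
\[ [b_\mu]_\omega\doteq\prod_{j=0}^{\omega(\mu)-1}\hat\beta_\omega(t+j),\qquad\hat\beta_\omega(t)=\beta_\omega(t)\Big/\prod_{i=0}^{e-1}(et+i), \]
where $e\omega=\gamma^\vee$ for some $\gamma>0$, and $e=0$ if there is no such $\gamma$.

\begin{lemma}\label{lem:inv}
The set $\Theta\cup-\Theta$ is $W$-stable. If $\omega,\omega'\in\Theta$ are $W$-conjugate up to sign, then $\beta_\omega\doteq\beta_{\omega'}$.
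\end{lemma}
\begin{proof}
Let $\omega$ be primitive and nonnegative on $\Lambda^+$. Let $\mu\in\Lambda^+$ and $\nu=w\mu$, and assume $k=\omega(\nu)>0$. We claim that
\begin{equation}\label{eq:claim}
[c_{\mu,\nu}]_\omega\Big/\prod_{j=0}^{k-1}\hat\beta_\omega(t+j)\quad\text{is a polynomial.}
\end{equation}

Let $\delta$ run over the nonzero sums of positive roots such that $\nu+\delta$ is a weight of $F_\mu$. Since $|\nu+\delta|\le|\nu|$, we have $(\nu,\delta)<0$. But $\nu$ is the sum of an element of $\ker\omega$ and a positive multiple of a dominant weight. Hence no $\delta$ is orthogonal to $\ker\omega$.

Let $e_\nu\in F_\mu$ be a unit vector of weight $\nu$. For generic $\eta\in\Lambda^+$, put
\[ \xi=\prod_\delta\left(1-\frac{\Omega-|\eta+\nu+\rho|^2}{|\eta+\nu+\delta+\rho|^2-|\eta+\nu+\rho|^2}\right)(e_\nu\otimes f^\eta). \]
This is the orthogonal projection of $e_\nu\otimes f^\eta$ onto the highest weight vectors of weight $\eta+\nu$ in $F_\mu\otimes F_\eta$.

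We compute $\xi$ in the tensor product of $F_\mu$ with a Verma module, using a Poincar\'e--Birkhoff--Witt basis. The numerator above becomes a matrix that is affine-linear in $\eta$, and its linear part kills $e_\nu\otimes f^\eta$. So the coordinates of $\xi$ are rational functions with no poles along hyperplanes parallel to $\ker\omega$. Let $\theta$ be the coordinate of $e_\nu\otimes f^\eta$. It tends to $1$ when $\eta$ goes to infinity in a generic direction of $\ker\omega$, so it has no zeros along these hyperplanes either. (If $r=1$, there is no $\delta$ and $\theta=1$.)

We have $\|\xi\|^2=\theta\|f^\eta\|^2$. Multiplication sends $\xi$ to $uf^{\eta+\nu}$, and evaluation at the base point shows that $u$ is rational with no poles along these hyperplanes. As $\nu$ is extremal, $F_{\eta+\nu}$ occurs once in $F_\mu\otimes F_\eta$. Therefore
\[ c_{\mu,\nu}(\varrho+\eta)\doteq|u|^2\,\theta^{-1}\,n(\eta+\nu)/n(\eta). \]
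Writing $\nu$ as a difference of elements of $\Lambda^+$ and using \eqref{eq:b}, we get \eqref{eq:claim}.

Now let $\omega\in\Theta$ and $\omega'=\omega\circ w$. We have $[c_{\mu,w\mu}]_\omega\doteq[b_\mu]_{\omega'}$. If $\omega'$ changes sign on $\Lambda^+$, then $[b_\mu]_{\omega'}=1$ and $\hat\beta_\omega=\beta_\omega$. This contradicts \eqref{eq:claim}.

If $\omega'\ge0$ on $\Lambda^+$, choose $k>0$ in $\omega(\Lambda^+)\cap\omega'(\Lambda^+)$. Apply \eqref{eq:claim} to $(\omega,w)$ and to $(\omega',w^{-1})$. The product of the $\hat\beta_{\omega'}(t+j)/\hat\beta_\omega(t+j)$ over $0\le j<k$ is then constant, so $\beta_{\omega'}\doteq\beta_\omega$.

If $\omega'\le0$, apply the previous case to $\omega'\circ w_0$ and use the first identity in \eqref{eq:sym}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:walls}]
\emph{Step 1: facets.} Let $\omega$ be a facet, and choose $\mu\in\Lambda^+$ with $\omega(\mu)=1$. Take $q^-$ as in \eqref{eq:qminus} for $Y=\{\omega=\omega(\varrho)\}$, so that $\mathcal L_{\mu^*}(q^-)=\tilde b_\mu(-z)$. If $\eta\in\Lambda^+$ and $\omega(\eta)=0$, then $\eta-\mu\notin\Lambda^+$. By \eqref{eq:pieri}, $\tilde b_\mu(-z)$ therefore vanishes on a dense subset of $Y$. So $\omega\in\Theta$, and $\beta_\omega\doteq[\tilde b_\mu]_\omega$ is a polynomial with the negative root $-\omega(\varrho)$.

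\emph{Step 2: simple reflections.} Let $\gamma>0$ be simple, and put
\[ \Theta_\gamma=\{\omega\in\Theta:-s_\gamma\omega\in\Theta\}. \]
The reflection $s_\gamma$ permutes the rest of $\Theta$ and preserves the $m_\omega$. Evaluating \eqref{eq:balance} at $\gamma$ thus gives
\begin{equation}\label{eq:two}
\sum_{\omega\in\Theta_\gamma}m_\omega\,\omega(\gamma)=2 .
\end{equation}
For $\omega\in\Theta_\gamma$, the form $\omega-s_\gamma\omega=\omega(\gamma)\gamma^\vee$ is a sum of two elements of $\Theta$, so $\omega(\gamma)\ge1$.

Since $\gamma^\vee$ is a nonnegative combination of facets, some facet $\omega$ has $\omega(\gamma)>0$. If $s_\gamma\omega$ were in $\Theta$, the equation $\omega=s_\gamma\omega+\omega(\gamma)\gamma^\vee$ would contradict extremality. So $\omega\in\Theta_\gamma$. The involution $-s_\gamma$ preserves the terms of \eqref{eq:two} and has at most one fixed point in $\Theta_\gamma$. It follows that $\Theta_\gamma=\{\omega,-s_\gamma\omega\}$, and that either $m_\omega=1$, or $m_\omega=2$ and $\omega=\gamma^\vee/2$.

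The element $w_0$ maps $\Theta$ to $-\Theta$. Writing it as a product of simple reflections, we see that every element of $\Theta$ is conjugate to an element of some $\Theta_\gamma$. This identifies $\Theta$ with the set in the statement. By Lemma \ref{lem:inv} and Step 1, it remains to treat a facet $\omega=\gamma^\vee/2$ with $m_\omega=2$.

\emph{Step 3: the second root.} Write $\beta_\omega\doteq(t+k_1)(t+k_2)$ with $2k_1=\gamma^\vee(\varrho)$. The last identity in \eqref{eq:sym}, for $\omega(\mu)=1$, gives
\[ \frac{t\,[d]_\omega(t+1)}{(t+1)\,[d]_\omega(t)}=\frac{(t+k_1)(t+k_2)}{(t+1-k_1)(t+1-k_2)}. \]
Let $\Phi'$ be the set of roots of $U$ whose restriction to $\fa^*$ is proportional to $\gamma^\vee$. Then $\deg[d]_\omega=|\Phi'|$. Expanding at infinity, we get
\[ 2k_2=1+|\Phi'|-\gamma^\vee(\varrho). \]
So it suffices to prove $\gamma^\vee(\varrho)\le|\Phi'|$.

The last identity in \eqref{eq:sym} also shows that the restriction of any root of $U$ is a positive multiple of an element of $\Theta$ or of a positive coroot of $W$. Since $\Theta_\gamma=\{\omega\}$, the reflection $s_\gamma$ permutes the roots of $U$ outside $\Phi'$. Hence
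\[ \gamma^\vee(\varrho)=\sum_{\alpha\in\Phi'}(\alpha,\gamma)/|\gamma|^2 . \]
Here $|\gamma|^2$ and $2(\alpha,\gamma)$ are integers, and $|\alpha|^2\le3$. By Cauchy--Schwarz, a term exceeds $1$ only if $|\gamma|^2=1$ and $|\alpha|^2=3$. In that case $\gamma$ is a short root of a factor of type $G_2$, and $\Phi'$ consists of five roots of that factor. Their terms are $\frac12,\frac12,1,\frac32,\frac32$, with sum $5$. The inequality holds in all cases.
\end{proof}

\section{The universal spherical module}\label{sec:Q}
\subsection{Cyclicity}
Put $\cQ(z)=\cQ\otimes_{\cZ}S$ and $I(z)=\mathscr O(O)\otimes S\cdot f^{z-\varrho}$. Both are $(\g,H)$-modules over $S$. By (S1) and (S4), their $H$-isotypic components are free of the same finite rank. There is a homomorphism
\[ \kappa:\cQ(z)\to I(z),\qquad u\mapsto uf^{z-\varrho}. \]

\begin{proposition}\label{prop:cyclic}
The map $\kappa$ is injective. It is an isomorphism over $S_Y$ unless $Y=\{\omega=t\}$ with $\omega\in\Theta$ and $t>0$.
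\end{proposition}
\begin{proof}
Let $Y$ be any other irreducible hypersurface. By Theorem \ref{thm:walls}, $\tilde b_\mu(-z)$ is a unit in $S_Y$ for every $\mu\in\Lambda^+$. Take $q^-$ as in \eqref{eq:qminus}.

Let $z=\varrho+\eta$ with $\eta$ and $\eta-\mu$ generic in $\Lambda^+$, and let $\psi\in F_{\mu^*}$. Every weight of $\psi f^\eta$ is at least $\eta-\mu$. So its projection to $F_{\eta-\mu}$ is a multiple of $f^{\eta-\mu}$. Taking inner products, we find that the coefficient is
\[ \frac{\|f^\eta\|^2}{\|f^\mu\|^2\,\|f^{\eta-\mu}\|^2}\int_{X_c}\psi f^\mu\ \doteq\ b_\mu(-z)\int_{X_c}\psi f^\mu , \]
by \eqref{eq:b} and \eqref{eq:sym}. Thus
\[ q^-(\psi f^\eta)\doteq\tilde b_\mu(-z)\Bigl(\int_{X_c}\psi f^\mu\Bigr)f^{\eta-\mu}. \]

The differential operator $q^-\circ\psi$, followed by evaluation at the base point, is given by an element $u\in S_Y\otimes\cQ$. Apply it to the right translate $g\cdot f^\eta$. We obtain
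\[ (uf^\eta)(g)\doteq\tilde b_\mu(-z)\Bigl(\int_{X_c}\psi\,(g\cdot f^\mu)\Bigr)f^{\eta-\mu}(g). \]
By Zariski density this is an identity in $z$. As $\psi$ varies, the integral runs through all regular functions $\phi$ on $G$ that transform by $\mu$ under $B$ on the right. So the image of $\kappa$ over $S_Y$ contains every $(\phi/f^\mu)f^{z-\varrho}$.

By (S2), the functions $\phi/f^\mu$ with $\mu\in2\varrho\,\Z_{\ge0}$ exhaust $\mathscr O(O)$. Hence $\kappa$ is surjective over $S_Y$. Equality of ranks gives both assertions.
\end{proof}

\subsection{Translation}\label{sec:translation}
Let $\operatorname{Re}\lambda\in\overline{\cC}$ and $\mu\in\Lambda\cap\cC$. Let $E$ be the irreducible $G$-module with extremal weight $\mu$. We work over $S_\lambda$.

Let $\mathcal E$ be a twisted $D$-module on $G/P$ whose sections have right weight $z+\mu-\varrho$. A $P$-composition series of $E$ filters $E\otimes\mathcal E$ by sheaves of $\g$-modules. On the subquotient attached to an $L$-type with lowest weight $\nu$, the Casimir element acts by $|z+\rho_L+\delta|^2$, where $\delta=\mu-\nu$.

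The weight $\delta$ is dominant for $L$. Also $(\operatorname{Re}\lambda,\delta)\ge0$, because $\operatorname{Re}\lambda$ and $\mu$ lie in a common closed Weyl chamber of $G$. Hence, for $\delta\neq0$,
\[ \operatorname{Re}\bigl(|\lambda+\rho_L+\delta|^2-|\lambda+\rho_L|^2\bigr)=2(\operatorname{Re}\lambda,\delta)+2(\rho_L,\delta)+|\delta|^2>0 . \]
So the eigenvalue $|z+\rho_L|^2$ is separated from the others over $S_\lambda$. Denote the corresponding direct summand of $E\otimes\mathcal E$ by $\mathrm T_\mu\mathcal E$. It is the subquotient with $\delta=0$, namely
\begin{equation}\label{eq:T}
\mathrm T_\mu\mathcal E\simeq\mathcal E(-\mu).
\end{equation}
The same projector acts after taking cohomology and on $\g$-submodules. In particular $\mathrm T_\mu I(z+\mu)\simeq I(z)$, and $\mathrm T_\mu\cQ(z+\mu)$ is defined.

\begin{theorem}\label{thm:translation}
Over $S_\lambda$ we have $\mathrm T_\mu\cQ(z+\mu)\simeq\cQ(z)$.
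\end{theorem}
\begin{proof}
Put $M=\mathrm T_\mu\cQ(z+\mu)$. Its $H$-isotypic components are free of finite rank, and $M$ is generically isomorphic to $I(z)$. Thus $M^H$ has rank one, and a generator defines a map $\cQ(z)\to M$. By taking determinants on isotypic components, it suffices to show that this map is an isomorphism over $S_Y$ for each irreducible hypersurface $Y\ni\lambda$. For this it is enough to know that $M$ and $\cQ(z)$ are abstractly isomorphic over $S_Y$, since $M$ is then generated by its invariants.

Suppose first that $Y$ is not of the form $\{\omega=t\}$ with $\omega\in\Theta$ and $\omega(\mu)>0$. If $Y=\{\omega=t\}$ with $\omega\in\Theta$ and $\omega(\mu)<0$, then $\operatorname{Re}t\le0$, because $\operatorname{Re}\lambda\in\overline\cC$. So neither $Y$ nor $Y+\mu$ is among the exceptions in Proposition \ref{prop:cyclic}. Over $S_Y$ we get
\[ M\simeq\mathrm T_\mu I(z+\mu)\simeq I(z)\simeq\cQ(z). \]

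Now suppose $Y=\{\omega=t\}$ with $\omega\in\Theta$ and $\omega(\mu)>0$. The modules $\cQ(z)$, $\cQ(z+\mu)$ and $E$, and the eigenvalue $|z+\rho_L|^2$, are unchanged when $(z,\mu)$ is replaced by $(w_0z,w_0\mu)$. The hyperplane $w_0Y$ is parallel to the kernel of $-w_0\omega\in\Theta$, and this form is negative on $w_0\mu$. So the first case applies to the chamber $w_0\cC$.
\end{proof}

\section{Mixed extensions}\label{sec:kernel}
\subsection{A lemma on lattices}
Let $Z$ be a smooth variety and $Z_0$ the complement of a divisor. Let $\mathcal N$ be a regular connection on $Z_0$, and $g$ an invertible function on $Z_0$ with graph $\iota$. As a sheaf on $Z$, the module $\iota_+\mathcal N$ is
\[ \cG=\mathcal N[\sigma]\,g^\sigma, \]
where $\mathcal N$ is extended to $Z$ by $*$. Here $\sigma=-\partial_tt$, and $t$ acts by the shift $\sigma\mapsto\sigma+1$.

\begin{lemma}\label{lem:lattice}
Let $\cG_0\subset\cG$ be a coherent $\mathscr D_Z[\sigma]$-submodule such that $\cG/\cG_0$ is torsion over $\C[\sigma]$. Then for all sufficiently large integers $k$,
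\[ p_+j_!\iota_+\mathcal N\simeq\cG_0/(\sigma-k)\cG_0 . \]
\end{lemma}
\begin{proof}
Let $(\mathsf V^i)_{i\in\Z}$ be the decreasing Kashiwara--Malgrange filtration of $j_!\iota_+\mathcal N$ along $t=0$; see \cite{Sb}. We index it so that the eigenvalues of $t\partial_t$ on $\mathrm{gr}^i$ have real part in $[i,i+1)$.

For a $!$-extension, $\partial_t:\mathrm{gr}^{i+1}\to\mathrm{gr}^i$ is bijective for every $i$. Hence the direct image under $p$ is the cone of $\partial_t:\mathsf V^{k+1}\to\mathsf V^k$. For $k\ge0$ we have $\mathsf V^k=t^k\mathsf V^0\subset\cG$. Since $\sigma t^k=t^k(\sigma-k)$, this cone is $\mathsf V^0/(\sigma-k)\mathsf V^0$, placed in degree zero.

Write $\mathsf V^0=\sum_{i\ge0}t^i\cG_1$ with $\cG_1$ coherent over $\mathscr D_Z[\sigma]$. Both $\cG/\cG_0$ and $\cG/\mathsf V^0$ are torsion. So there is a nonzero $b\in\C[\sigma]$ with
\[ b\,\cG_1\subset\cG_0,\qquad b\,t\cG_0\subset\cG_0,\qquad b\,\cG_0\subset\mathsf V^0 . \]
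It follows that every section of $(\mathsf V^0+\cG_0)/\cG_0$ or of $(\mathsf V^0+\cG_0)/\mathsf V^0$ is killed by a product of polynomials $b(\sigma+i)$ with $i\ge0$. For $k\gg0$, the element $\sigma-k$ thus acts bijectively on both quotients. The assertion follows.
\end{proof}

\subsection{Identification of the kernel}
Let $\tilde{\mathscr D}$ be the sheaf on $G/B$ of right $T$-invariant differential operators on $G/N$. We use two facts from \cite{BB81,BB83}. First,
\[ \RG(G/B,\tilde{\mathscr D})=U(\g)\otimes_{\cZ(\g)}\operatorname{Sym}(\ft). \]
Second, at a regular parameter, dominant or not, $\RG$ is an equivalence of bounded derived categories.

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $Z=G/N$, $\mathcal N=\mathcal N_R$ and $g=f^\mu$. Let $\cG_0\subset\cG$ be generated over $\mathscr D_Z[\sigma]$ by $R\cdot f^{z-\varrho+\sigma\mu}$. The weight-zero parts $\cG^T$ and $\cG_0^T$ for right translation of the coefficient functions are $\tilde{\mathscr D}[\sigma]$-modules on $G/B$, with pullbacks $\cG$ and $\cG_0$.

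Let $\cQ_\sigma$ and $I_\sigma$ be the base changes of $\cQ(z)$ and $I(z)$ along the map $S\to R[\sigma]$ given by $z\mapsto z+\sigma\mu$. Since $HB/B$ is a $P/B$-bundle over the affine variety $O$, we have
\[ \RG(G/B,\cG^T)=I_\sigma . \]

The complex $\tilde{\mathscr D}\oL_{U(\g)}\cQ_\sigma$ is bounded, with cohomology coherent over $\tilde{\mathscr D}[\sigma]$. The parameter $\lambda+\sigma\mu+\rho_L$ is regular for all but finitely many $\sigma$. After inverting a polynomial in $\sigma$, the complex therefore splits into summands indexed by $W_G$, according to the action of $\ft$. Let $\mathcal A$ be the summand of weight $z-\varrho+\sigma\mu$. Then $\RG(\mathcal A)=\cQ_\sigma$. There is a natural map $\mathcal A\to\cG^T$ with image $\cG_0^T$, and it induces $\kappa$ on global sections.

No $\omega\in\Theta$ vanishes at $\mu$. By Proposition \ref{prop:cyclic}, $\kappa$ becomes an isomorphism over $\C(\sigma)$. By the derived equivalence, so does $\mathcal A\to\cG^T$. This has two consequences.
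\begin{itemize}
\item The quotient $\cG/\cG_0$ is torsion. By Lemma \ref{lem:lattice}, $\cJ_R\simeq\cG_0/(\sigma-k)\cG_0$ for $k\gg0$. In particular $\cJ_R$ is a single $H$-equivariant module. It is regular holonomic by its definition.
\item The cone of $\mathcal A\to\cG_0^T$ has bounded, coherent, torsion cohomology. So one nonzero polynomial kills all its cohomology, and the map is an isomorphism after specializing to $\sigma=k\gg0$.
\end{itemize}
Together they give
\begin{equation}\label{eq:deep}
\RG(G/N,\cJ_R)_{\lambda+k\mu-\varrho}\simeq\cQ(z+k\mu)\otimes_SR\qquad(k\gg0).
\end{equation}

By smooth base change, $\cJ_R$ is pulled back from $G/[P,P]$. So the left side of \eqref{eq:deep} is the cohomology of a twisted $D$-module on $G/P$. Apply $\mathrm T_{k\mu}$ to both sides. By \eqref{eq:T}, the left side becomes $\RG(G/N,\cJ_R)_{\lambda-\varrho}$. By Theorem \ref{thm:translation}, the right side becomes $\cQ\otimes_{\cZ}R$.
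\end{proof}

Serre duality along the fibers of $G/B\to G/P$ gives the equivalent statement
\begin{equation}\label{eq:shifted}
\RG(G/N,\cJ_R)_{\lambda-\varrho-2\rho_L}\simeq(\cQ\otimes_{\cZ}R)[-\ell].
\end{equation}

\section{Application to localization and $\Ext$-branching}\label{sec:app}
\subsection{The two formulas}
\begin{proof}[Proof of Theorem \ref{thm2}]
Consider $\mathcal E=(\mathrm{R}\,\mathrm{pr}_{X,*}\mathcal K_R)_{\lambda-\varrho}$, the direct image being that of quasi-coherent sheaves. It is a weakly $G$-equivariant $D_X$-module, whose fiber at the base point is $\cQ\otimes_{\cZ}R$ by Theorem \ref{thm1}. The generator $1$ of this fiber gives a $G$-invariant section $e$.

On $e$, the action of $u\in U(\g)$ along $X$ equals the action of its transpose along $G/N$. So $D\mapsto De$ defines an equivariant map $D_X\otimes_{\cZ}R\to\mathcal E$. On the fiber it is the transposition $\h U(\g)\backslash U(\g)\simeq\cQ$, tensored with $R$. Hence it is an isomorphism of $(D_X,U(\g))$-bimodules.

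Use the $G$-invariant volume form on $G/N$ to convert left modules to right modules. The definition of the direct image then gives
\[ \mathrm{pr}_{X,+}\bigl(\mathcal K_R\oL_{\mathscr O}(\mathscr D_{G/N}\oL_{U(\g)}V)\bigr)\simeq(\mathrm{R}\,\mathrm{pr}_{X,*}\mathcal K_R)\oL_{U(\g)}V . \]
The volume form has right weight $2\rho$. So localizing at $-\lambda-\varrho$ on the left selects the weight
\[ \lambda+\varrho-2\rho=\lambda-\varrho-2\rho_L \]
on the right. As in \eqref{eq:shifted}, this weight space is $\mathcal E[-\ell]$. Since $D_X$ is flat over $\cZ$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $P_\bullet\to V$ be the standard resolution by projective $(\g,K^H)$-modules. By Shapiro's lemma, the complex of flat $\cZ$-modules
\[ C=(\cQ\otimes P_\bullet)_{\g,K^H} \]
computes $\Hm_\bullet(\h,K^H;V)$. We calculate the homology of $C\otimes_{\cZ}R$ in two ways.

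\emph{The algebraic side.} The complex $C'=C\otimes_{\cZ}S_\lambda$ has finite-dimensional homology, of dimension $|W_\lambda|\dim\Hm_n(\h,K^H;V)_\lambda$ in degree $n$. For $m\gg0$, each $x_i^m$ is zero as an endomorphism of $C'$ in the derived category. Resolving $R$ by a Koszul complex, we get
\[ C\otimes_{\cZ}R\simeq C'\otimes\textstyle\bigwedge^\bullet\C^r . \]
Its Poincar\'e polynomial is the left-hand side of the formula.

Suppose $V$ has regular infinitesimal character $\chi$. If $\lambda$ does not lie over $\chi$, then $C'$ is acyclic. If it does, $\ker\chi$ generates the maximal ideal of $S_\lambda$ and acts by zero on $C'$. In either case $m=1$ suffices.

\emph{The topological side.} Let $J$ be the module of global sections of the pullback of $\cJ_R$ to $G$. Since $G$ is affine, $\Hm^i(\n;J)=\Hm^i(G/N,\cJ_R)$, where $\n$ acts by right differentiation. Lie algebra homology and cohomology for $\n$ differ by the weight $2\rho$. By \eqref{eq:shifted}, the generalized weight space of $\Hm_\bullet(\n;J)$ at $\lambda+\varrho$ is therefore $\cQ\otimes_{\cZ}R$, in the single degree $\dim N-\ell=\dim U$.

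Put $e=\dim G/K^H$. For a $K^H$-equivariant $D_G$-module $M$, the de Rham complex of its descent to $K^H\backslash G$ is the relative Lie algebra cochain complex. Poincar\'e duality gives
\[ \Hm^{e-n}_{\mathrm{dR}}(K^H\backslash G,M\otimes\varepsilon)=\Hm_n(\g,K^H;M). \]
Apply this to
\[ M=(D_G\otimes_{U(\g)}P_i)\otimes_{\mathscr O}J=P_i\otimes J . \]
This module is projective over $(\g,K^H)$, so only the coinvariants remain. On them, right multiplication on $D_G$ by a left-invariant vector field induces the negative of its action on $J$.

The pullback of $\cM_\lambda(V)$ to $G$ is the $\n$-homology complex of $D_G\otimes_{U(\g)}P_\bullet$, localized at $-\lambda-\varrho$. Combining these facts, we obtain
\[ \Hm_n(C\otimes_{\cZ}R)\simeq\Hm^{e-\dim U-n}_{\mathrm{dR}}\bigl(K^H\backslash G,\ \cM_\lambda(V)\oL_{\mathscr O}\cJ_R\otimes\varepsilon\bigr). \]
By (S1), $e-\dim U=a$.

The cohomology sheaves of $\cM_\lambda(V)$ are coherent, $K$-equivariant and $T$-monodromic. They are regular holonomic, because $K$ has finitely many orbits on $G/B$. By the Riemann--Hilbert correspondence \cite{HTT}, the last group is $\Ext^{a-n}(\mathcal S,\mathcal F)$.
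\end{proof}

\subsection{Consequences and examples}
\begin{corollary}\label{cor:IH}
Let $V$ be irreducible, with $\cM_\lambda(V)\neq0$. Assume that $-\operatorname{Re}\lambda$ lies in the closed cone spanned by $\Lambda^+$, and that $\rho_L-\lambda$ is regular and dominant. Let $\overline{KgB}$ be the support of $\cM_\lambda(V)$ in $G$, and $c$ its codimension. Then
\[ (1+q)^r\sum_n\dim\Hm_n(\h,K^H;V)_\lambda\,q^n=\sum_n\dim\mathrm{IH}^{a-c-n}\bigl(K^H\backslash(HB\cap\overline{KgB}),\ \mathcal L\bigr)\,q^n . \]
Here $\mathcal L$ is the tensor product of the Beilinson--Bernstein local system of $V$, the local system $\mathrm{DR}(\mathcal N_{\C})$, and $\varepsilon$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:walls}, the interior of the cone spanned by $-\Lambda^+$ is a chamber. We may take $\mu=-2\varrho$. The graph of $f^\mu$ is then closed in $G/N\times\mathbb A^1$. So $\cJ_{\C}$ is the $*$-extension of $\mathcal N_{\C}$, and $\mathcal S$ is a $!$-extension. On the other hand, $\mathcal F$ is an intersection complex shifted by $[-c]$. Apply Theorem \ref{thm3} and adjunction.
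\end{proof}

If $H$ is symmetric, every $W$-orbit contains a $\lambda$ satisfying the first assumption.

\begin{corollary}\label{cor:chamber}
Suppose that $\lambda'-\lambda\in\Lambda$, and that $\operatorname{Re}\lambda$ and $\operatorname{Re}\lambda'$ lie in the closure of one chamber. Let $V$ and $V'$ be Harish-Chandra modules with regular infinitesimal characters. Assume that their Beilinson--Bernstein localizations at $\rho_L-\lambda$ and $\rho_L-\lambda'$ differ by the line bundle attached to $\lambda-\lambda'$, as for a Jantzen--Zuckerman translation. Then, for every $n$,
\[ \dim\Hm_n(\h,K^H;V)_\lambda=\dim\Hm_n(\h,K^H;V')_{\lambda'} . \]
\end{corollary}
\begin{proof}
Use the same $\mu$ for both, and $m=1$. The connection $\mathcal N_{\C}$ depends only on $\lambda$ modulo $\Lambda$. So the complexes $\mathcal S$ and $\mathcal F$ are the same in the two cases.
\end{proof}

\begin{example}
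Let $G=\mathrm{SL}_2$, let $H$ be the diagonal torus, and let $K^H=\{\pm1\}$. Take $V=\C$ and $\lambda=-\varrho$. Then $r=1$, $a=2$ and $c=0$. The variety $K^H\backslash HB$ is homotopy equivalent to a two-dimensional torus. Corollary \ref{cor:IH} gives $\Hm_0=\Hm_1=\C$, as expected.
\end{example}

\begin{example}
Let $G=\mathrm{SL}_2\times\mathbb G_m$, with $H=K^H$ a diagonally embedded one-dimensional torus and $K$ the maximal torus containing it. The monoid $\Lambda^+$ consists of the pairs $(u,v)$ of equal parity with $|v|\le u$. The function $f^{(u,v)}$ has orders $(u\pm v)/2$ at the two $H$-fixed points of $\mathbb P^1$. In the half-plane $u<0$ there are three chambers, with extensions of types $(*,*)$, $(!,*)$ and $(*,!)$.

Let $V$ be an irreducible Verma module tensored with a character, so that its localization is supported at one fixed point. The right side of Theorem \ref{thm3} vanishes if $\cJ_{\C}$ is a $*$-extension at that point. A nonzero multiplicity can thus occur only in one of the two mixed chambers. This recovers the fact that the weights of a Verma module lie on a half-line, and shows that mixed kernels cannot be avoided.
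\end{example}

\end{document}
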